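\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\nnot}{\texttt{not}\ }
\newcommand{\lit}{\mathit{lit}}
\newcommand{\Dom}{\mathit{Dom}}
\newcommand{\Tr}{\mathit{Tr}}
\newcommand{\NE}{\mathit{NE}}

\title{Stable Models and Answer Sets of Weight Constraint Programs:\\
A Short Proof of Coincidence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A weight constraint program can be read under the stable model semantics or
under the answer set semantics based on conditional satisfaction. Liu and You
showed that the two readings agree on strongly satisfiable programs. We prove
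this theorem in a few lines. When the weight of a constraint is written as a
function of two sets of atoms, the tests by which the two semantics apply a rule
become pairs of inequalities that differ in a single argument, and strong
satisfiability removes the difference. The transformation that computes answer
sets as stable models follows at once. The theorem presupposes that no body
constraint contains both an atom and its negation. We show that this cannot be
dispensed with, and prove what holds without it. We also give a counterexample
to the published transformation to nested expressions, together with a correct
version.
\end{abstract}

\noindent\textbf{Keywords:} Stable model, Answer set, Weight constraint,
Conditional satisfaction.

\section{Introduction}

In answer set programming, a problem is described by a logic program whose
intended models are its solutions \cite{GL88}. Conditions on sets of atoms are
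commonly written as weight constraints or as aggregates, and the two constructs
came with separate semantics. For weight constraints, Simons, Niemel\"a and
Soininen \cite{SNS02} defined intended models by a reduct; we call these
\emph{stable models}. For aggregates there are several proposals, surveyed in
\cite{AFG23}. The one relevant here originates in the work of Pelov, Denecker
and Bruynooghe \cite{PDB07}, and was expressed through \emph{conditional
satisfaction} by Son, Pontelli and Tu \cite{SP07,SPT07}; we call its intended
models \emph{answer sets}.

Both semantics apply to weight constraint programs. Son, Pontelli and Elkabani
\cite{SPE06} compared them when weight constraints occur only in rule bodies and
have no negative literals. Liu and You \cite{LY08,LY13} allowed negative
literals and arbitrary heads, and proved that stable models and answer sets
coincide for \emph{strongly satisfiable} programs. Theirs is the only proof of
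this theorem that we know. It reduces to programs with atomic heads and compares
two fixpoint constructions, using a key lemma whose two parts are proved by
contraposition. The harder part assumes a set that violates a constraint,
determines which bound is violated, and modifies the set until it yields a
violation of the reduct.

We replace this argument by a formula. Let $\sigma(X,Y)$ be the weight of a
constraint when its positive literals are evaluated in $X$ and its negative
literals in $Y$. Suppose that $M$ is a candidate model and that $S\subseteq M$
has been derived so far. A constraint with bounds $l$ and $u$ is then accepted
\[
\begin{array}{lll}
\mbox{by the reduct} & \mbox{iff} &
   l\le\sigma(S,M)\ \mbox{ and }\ \sigma(M,M)\le u,\\[2pt]
\mbox{by conditional satisfaction} & \mbox{iff} &
   l\le\sigma(S,M)\ \mbox{ and }\ \sigma(M,S)\le u.
\end{array}
\]
One application of strong satisfiability turns the first line into the second.
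The two semantics therefore iterate the same operator. No case analysis,
contraposition or reduction to atomic heads is needed.

The ingredients have earlier sources. Evaluating a sum by its extreme values
over an interval of interpretations is the idea behind the bound approximating
aggregates of Pelov et al.\ \cite{Pelov04,PDB07}. Comparing semantics through
their tests on pairs $(S,M)$ is the method of \cite{LPST10,VBD22}. Both extremal
sets that we use occur inside proofs in \cite{LY13}, and the second line above
is equivalent to a result that Section~4.1 of that paper deduces from the key
lemma. Our contribution is to prove that line first and directly, so that the
key lemma is no longer required.

Section~\ref{prelim} recalls the definitions. Section~\ref{relate} contains the
complete proof of the coincidence theorem (Lemma~\ref{extremes} and
Theorem~\ref{main}), and then examines its hypotheses.
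Sections~\ref{transform} and~\ref{nested}, on which that proof does not depend,
treat the two transformations of weight constraint programs given in
\cite{LY13}. Section~\ref{conclusion} sums up.

\section{Preliminaries}
\label{prelim}

All programs are propositional, and $I$, $M$, $S$, $X$, $Y$ denote sets of
atoms.

\subsection{Stable Models of Weight Constraint Programs}

A \emph{weight constraint} $W$ is an expression
\begin{equation}
\label{form}
l\,[a_1=w_{a_1},\dots,a_n=w_{a_n},\ \nnot b_1=w_{b_1},\dots,\nnot b_m=w_{b_m}]\,u
\end{equation}
with atoms $a_i,b_j$, real weights, and bounds $l,u$. An omitted bound stands
for $l=-\infty$ or $u=\infty$. As in \cite{SNS02,LY13}, negative weights are
removed before a semantics is applied, so all weights are nonnegative. A literal
may be listed more than once. We write $\lit(W)$ for the set of literals of $W$
and $\Dom(W)$ for the set of its atoms. The weight of $W$ in $I$ is
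\[
w(W,I)=\sum_{a_i\in I}w_{a_i}+\sum_{b_j\notin I}w_{b_j},
\]
and $I\models W$ means $l\le w(W,I)\le u$. An atom $a$ abbreviates
$1\,[a=1]\,1$.

A \emph{program} $P$ is a finite set of rules $W_0\leftarrow W_1,\dots,W_k$,
where the head $W_0$ and the \emph{body constraints} $W_1,\dots,W_k$ are weight
constraints. We write $M\models P$ if $M$ satisfies the head of each rule whose
body constraints it satisfies.

\medskip\noindent\textbf{Convention.}
\emph{In a body constraint, no $a_i$ is also a $b_j$.}
\smallskip

\noindent
This is not stated in \cite{LY13}, but it is used there: the proof of the key
lemma prescribes a set independently on the $a_i$ and on the $b_j$. Without it
the coincidence theorem is false. Section~\ref{complementary} gives a
counterexample and covers the programs that the convention excludes.

\medskip
The \emph{reduct} $W^M$ of (\ref{form}) is
$l'\,[a_1=w_{a_1},\dots,a_n=w_{a_n}]$, where $l'=l-\sum_{b_j\notin M}w_{b_j}$.
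The reduct $P^M$ has a rule $p\leftarrow W_1^M,\dots,W_k^M$ for each rule
$W_0\leftarrow W_1,\dots,W_k$ of $P$ and each $p\in M\cap\lit(W_0)$, provided
that no $w(W_i,M)$, $i\ge1$, exceeds the upper bound $u_i$ of $W_i$. Its
immediate consequence operator is thus
\[
\begin{array}{rl}
T_M(S)=\{\,p\in M\cap\lit(W_0)\mid & (W_0\leftarrow W_1,\dots,W_k)\in P,\\
 & S\models W_i^M \mbox{ and } w(W_i,M)\le u_i \mbox{ for all } i\ge1\,\}.
\end{array}
\]
This operator is monotone and $P$ is finite, so the iterates of $T_M$ from
$\emptyset$ stabilize at the deductive closure of $P^M$, written
$T_M^\infty(\emptyset)$.

\begin{definition}[\cite{SNS02}]
$M$ is a \emph{stable model} of $P$ if $M\models P$ and
$M=T_M^\infty(\emptyset)$.
\end{definition}

\subsection{Answer Sets by Conditional Satisfaction}

For $S\subseteq M$, we say that $S$ \emph{conditionally satisfies} $W$ w.r.t.\
$M$, written $S\models_M W$, if $I\models W$ for every $I$ with
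$S\subseteq I\subseteq M$. (Restricting the three sets to $\Dom(W)$, as is often
done, gives the same relation.) The \emph{instance} of $P$ w.r.t.\ $M$ has a
rule $p\leftarrow W_1,\dots,W_k$ for each rule $W_0\leftarrow W_1,\dots,W_k$ of
$P$ with $M\models W_0$ and each $p\in M\cap\lit(W_0)$. Applying its rules by
conditional satisfaction gives the operator
\[
\begin{array}{rl}
K_M(S)=\{\,p\in M\cap\lit(W_0)\mid & (W_0\leftarrow W_1,\dots,W_k)\in P,\\
 & M\models W_0 \mbox{ and } S\models_M W_i \mbox{ for all } i\ge1\,\},
\end{array}
\]
which is monotone on the subsets of $M$. Let $K_M^\infty(\emptyset)$ be the
limit of its iterates from $\emptyset$.

\begin{definition}[\cite{SPT07,LY13}]
$M$ is an \emph{answer set} of $P$ if $M\models P$ and
$M=K_M^\infty(\emptyset)$.\footnote{We correct two slips in Section~2.3 of
\cite{LY13}. One inclusion in the definition of $\models_M$ is printed there as
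strict, although the proofs use $I=M$. Also, $M\models P$ is required there for
programs with atomic heads but left out for general ones, which would make
$\emptyset$ an answer set of $\{a\leftarrow\}$.}
\end{definition}

\section{Relating the Two Semantics}
\label{relate}

We first prove the coincidence theorem. We then look at what happens when strong
satisfiability, or the convention, is dropped.

\subsection{When the Semantics Coincide}

For a constraint $W$ of the form (\ref{form}), put
$M_b=M\cap\{b_1,\dots,b_m\}$.

\begin{definition}[\cite{LY13}]
$W$ is \emph{strongly satisfiable by $M$} if, in case $M\models W$, we have
$w(W,M\setminus V)\le u$ for all $V\subseteq M_b$. A program is \emph{strongly
satisfiable} if each of its body constraints is strongly satisfiable by every
set of atoms.
\end{definition}

For instance, a program with no upper bounds in its bodies is strongly
satisfiable. Now define, for a body constraint $W$,
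\[
\sigma(X,Y)=\sum_{a_i\in X}w_{a_i}+\sum_{b_j\notin Y}w_{b_j}.
\]
This function is nondecreasing in $X$ and nonincreasing in $Y$, and
$\sigma(I,I)=w(W,I)$.

\begin{lemma}
\label{extremes}
Let $S\subseteq M$. As $I$ ranges over $S\subseteq I\subseteq M$, the weight
$w(W,I)$ has minimum $\sigma(S,M)$, attained at $S\cup M_b$, and maximum
$\sigma(M,S)$, attained at $M\setminus(M_b\setminus S)$.
\end{lemma}

\begin{proof}
By monotonicity, $\sigma(S,M)\le\sigma(I,I)\le\sigma(M,S)$. Since no $a_i$ is a
$b_j$, the first set agrees with $S$ on the $a_i$ and with $M$ on the $b_j$, and
the second agrees with $M$ on the $a_i$ and with $S$ on the $b_j$.
\end{proof}

\begin{theorem}[Liu and You]
\label{main}
If every body constraint of $P$ is strongly satisfiable by $M$, then $M$ is a
stable model of $P$ iff it is an answer set of $P$.
\end{theorem}

\begin{proof}
Both notions require $M\models P$, so assume this, and let $S\subseteq M$. The
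condition $M\models W_0$ in $K_M(S)$ is then redundant, because $S\models_M W_i$
implies $M\models W_i$. Hence $T_M(S)$ and $K_M(S)$ differ only in the test that
they apply to a body constraint $W$. By the definition of $W^M$ and by
Lemma~\ref{extremes}, respectively, these tests are
\begin{align}
l\le\sigma(S,M)\quad&\mbox{and}\quad\sigma(M,M)\le u, \tag{T}\label{T}\\
l\le\sigma(S,M)\quad&\mbox{and}\quad\sigma(M,S)\le u. \tag{K}\label{K}
\end{align}
As $\sigma(M,M)\le\sigma(M,S)$, (\ref{K}) implies (\ref{T}). Conversely,
(\ref{T}) gives $l\le\sigma(S,M)\le\sigma(M,M)\le u$, so $M\models W$. Strong
satisfiability with $V=M_b\setminus S$ now yields
$\sigma(M,S)=w(W,M\setminus V)\le u$, and (\ref{K}) holds.

So $T_M$ and $K_M$ are the same map from subsets of $M$ to subsets of $M$, and
$T_M^\infty(\emptyset)=K_M^\infty(\emptyset)$.
\end{proof}

\begin{corollary}
\label{ss}
The stable models of a strongly satisfiable program are exactly its answer sets.
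\end{corollary}

Theorem~\ref{main} and Corollary~\ref{ss} are the two theorems of Section~3.1
of \cite{LY13}.

\subsection{When the Semantics Differ}

The implication from (\ref{K}) to (\ref{T}) did not use strong satisfiability.
It gives the inclusion proved in Section~3.2 of \cite{LY13}.

\begin{corollary}
\label{inclusion}
Every answer set of a program is a stable model of it.
\end{corollary}

\begin{proof}
For $S\subseteq M$ we have $K_M(S)\subseteq T_M(S)\subseteq M$. Since $T_M$ is
monotone, $K_M^\infty(\emptyset)\subseteq T_M^\infty(\emptyset)\subseteq M$.
\end{proof}

\begin{example}[\cite{LY13}]
Take the program $a\leftarrow[\nnot a=1]\,0$, with $M=\{a\}$ and $S=\emptyset$.
Here $\sigma(M,M)=0$ and $\sigma(M,S)=1$, so (\ref{T}) holds and (\ref{K})
fails. Thus $M$ is a stable model and not an answer set. The reduct checks the
upper bound against $M$, which already contains the atom being derived.
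\end{example}

\subsection{Complementary Literals}
\label{complementary}

In this subsection we drop the convention. One direction of Theorem~\ref{main}
is then lost, and so is Corollary~\ref{inclusion}.

\begin{example}
The program $a\leftarrow1\,[a=1,\nnot a=1]$ is strongly satisfiable. Every set
satisfies its body, so $\{a\}$ is an answer set. Its reduct w.r.t.\ $\{a\}$ is
$a\leftarrow1\,[a=1]$, whose closure is empty, so $\{a\}$ is not a stable model.
\end{example}

The remedy is to cancel. If a body constraint has entries $a=x$ and $\nnot a=y$,
subtract $d=\min(x,y)$ from these two weights and from both bounds, and delete
one of the two entries whose weight is now $0$. Each step removes an entry, so
we eventually reach a program $P^\circ$ that obeys the convention.

\begin{proposition}
\label{cancel}
Let $P$ be any program, with complementary literals allowed. Then $P$ and
$P^\circ$ have the same answer sets. If every body constraint of $P$ is strongly
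satisfiable by $M$, then
\[
M \mbox{ is a stable model of } P\ \Longrightarrow\
M \mbox{ is a stable model of } P^\circ\ \Longleftrightarrow\
M \mbox{ is an answer set of } P.
\]
\end{proposition}

\begin{proof}
A cancellation step lowers $l$, $u$ and every $w(W,I)$ by $d$, and does not
enlarge $M_b$. It therefore preserves the models of $W$, and with them the
answer sets, and it preserves strong satisfiability by $M$. Theorem~\ref{main}
for $P^\circ$ gives the equivalence.

For $S\subseteq M$ the step lowers $\sigma(S,M)$ by at most $d$, since $a\in S$
and $a\notin M$ cannot both hold. So the reduct test (\ref{T}), if passed before
the step, is passed after it. The closure of the reduct can thus only grow, and
it remains inside $M$. This gives the implication.
\end{proof}

\section{Transformation to Programs without Upper Bounds in Bodies}
\label{transform}

Liu and You compute the answer sets of a program as the stable models of a
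strongly satisfiable one. The correctness of their transformation follows from
Corollary~\ref{ss} without further estimates.

\begin{definition}[\cite{LY13}]
Let $W$ be of the form (\ref{form}), and let $t$ be the sum of its weights. Let
$W_l$ be $W$ without its upper bound. Let $W_u$ be the constraint with lower
bound $t-u$ and no upper bound whose literals are the complements of those of
$W$, with the same weights. The program $\Tr(P)$ has the pair $W_l,W_u$ in place
of each body constraint $W$ of $P$.
\end{definition}

\begin{theorem}[Liu and You]
The answer sets of $P$ are exactly the stable models of $\Tr(P)$.
\end{theorem}

\begin{proof}
Since $w(W_u,I)=t-w(W,I)$, a set satisfies $W$ iff it satisfies both $W_l$ and
$W_u$. Conditional satisfaction is satisfaction by all sets in an interval, so
the same equivalence holds for $\models_M$. Hence $P$ and $\Tr(P)$ have the same
models and the same operators $K_M$, and so the same answer sets. The bodies of
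$\Tr(P)$ have no upper bounds, so Corollary~\ref{ss} applies to it.
\end{proof}

By Proposition~\ref{cancel}, $\Tr(P^\circ)$ serves the same purpose when $P$ has
complementary literals.

\section{Transformation to Nested Expressions}
\label{nested}

The main result of Section~6 of \cite{LY13} is a transformation of answer sets
into the stable models of a program with nested expressions. It is incorrect as
printed. We show this and prove a corrected version.

\subsection{The Published Encoding}

Nested expressions \cite{LTT99} are formulas built from atoms, $\top$ and $\bot$
by $\wedge$, $\vee$ and \texttt{not}. Their reduct w.r.t.\ $M$ replaces each
maximal subformula $\nnot G$ by its truth value in $M$. A set $M$ is a stable
model of a program of rules $F\leftarrow G$ if it is a minimal model of the
reduct of that program.

In \cite{LY13}, a constraint $W$ with $D=\Dom(W)$ is encoded by the disjunction
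of its models,
\[
\NE(W)=\bigvee_{X\subseteq D,\ X\models W}
\Bigl(\bigwedge_{a\in X}a\ \wedge\bigwedge_{b\in D\setminus X}\nnot b\Bigr),
\]
and a rule by $H\wedge\NE(W_0)\leftarrow\NE(W_1)\wedge\dots\wedge\NE(W_k)$.
Here, as in \cite{FL05}, $H$ is the conjunction of the formulas $p\vee\nnot p$
over the atoms $p\in\lit(W_0)$.

\begin{example}
The program with rules $a\leftarrow$ and $b\leftarrow1\,[a=1,b=1]$ has the
answer set $M=\{a,b\}$. The body of its second rule is encoded as
$(a\wedge\nnot b)\vee(b\wedge\nnot a)\vee(a\wedge b)$. The reduct of the
translation w.r.t.\ $M$ is therefore equivalent to
$\{a\leftarrow,\ b\leftarrow a\wedge b\}$. This has the smaller model $\{a\}$,
so $M$ is not a stable model of the translation.
\end{example}

\subsection{A Corrected Encoding}

Conditional satisfaction is a universal condition, so we use a conjunction with
one clause for each set that violates $W$. This encoding is taken from the work
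of Lee and Meng on aggregates \cite{LM09}:
\[
C(W)=\bigwedge_{X\subseteq D,\ X\not\models W}
\Bigl(\bigvee_{a\in X}\nnot a\ \vee\bigvee_{b\in D\setminus X}b\Bigr).
\]
Clearly $M\models C(W)$ iff $M\models W$. Let $C(P)$ have, for each rule of $P$,
the rule
\[
H\wedge\nnot\nnot C(W_0)\ \leftarrow\ C(W_1)\wedge\dots\wedge C(W_k).
\]

\begin{theorem}
For any program $P$, with complementary literals allowed, the answer sets of $P$
are exactly the stable models of $C(P)$.
\end{theorem}

\begin{proof}
Let $S\subseteq M$. The reduct of the clause for $X$ is false in $S$ iff
$S\cap D\subseteq X\subseteq M$. Hence $S\models C(W)^M$ iff $S\models_M W$. The
reduct of a head is true in $S$ iff $M\cap\lit(W_0)\subseteq S$ and
$M\models W_0$. Taking $S=M$, we see that $M\models C(P)^M$ iff $M\models P$.

Suppose that $M\models P$. Then $M\models W_0$ whenever $S$ conditionally
satisfies the body of the rule, so $S\models C(P)^M$ iff $K_M(S)\subseteq S$.
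The least such $S$ is $K_M^\infty(\emptyset)$. Thus $M$ is a minimal model of
$C(P)^M$ iff $M=K_M^\infty(\emptyset)$.
\end{proof}

\section{Conclusion}
\label{conclusion}

The stable model and answer set semantics treat the lower bound of a body
constraint alike. They compare its upper bound with $\sigma(M,M)$ and with
$\sigma(M,S)$, respectively, and under strong satisfiability the two resulting
tests are equivalent. This proves the coincidence theorem of Liu and You, and
yields their inclusion theorem and their transformation $\Tr$ as short
consequences. Constraints that contain an atom together with its negation fall
under the same argument once that pair has been cancelled.

\end{document}
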